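\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\kobs}{\kappa_{\rm obs}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Rbit}{\mathfrak R_n^{\rm bit}}
\newcommand{\Rreal}{\mathfrak R_n^{\rm real}}
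\newcommand{\parhead}[1]{\medskip\noindent\textbf{#1.}\quad}

\title{Minimax Rates for Fixed-Threshold One-Bit Toeplitz\\ Covariance Estimation on Every Ruler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A centered Gaussian vector with Toeplitz covariance is read on a ruler, and each reading is reduced to one bit by a fixed nonzero threshold.
We determine the minimax operator-norm rate for the covariance, over classes with bounded spectrum, for every ruler and every sample size $n$.
The rate is $\min\{1,w/\sqrt n\}$, where $w$ is the expected norm of a Gaussian Toeplitz matrix whose variances are the reciprocal lag multiplicities.
Unquantized samples give the same rate.
Cheng and Chen had found the rate near white noise, for balanced rulers and under a sample-size restriction; their formula does not extend to all rulers.
We remove the linear-in-dimension remainder and the short-memory assumption from their upper bound, and we show that its linear dependence on the observed spectral norm is sharp.
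The main tool is a Hanson--Wright inequality for the signs of a Gaussian vector with an arbitrary, possibly singular, correlation matrix.
\end{abstract}

\noindent\textbf{MSC2020 subject classifications:} Primary 62H12; secondary 60E15, 60G15, 62C20.

\section{Introduction and main results}

We consider a Gaussian vector in $\R^d$ with Toeplitz covariance, of which only the coordinates in a ruler $\Om\subset\{0,\ldots,d-1\}$ are read.
Each reading is compared with a fixed level $\lambda>0$, and only the outcome is stored.
The question is how well $n$ such snapshots determine the covariance in operator norm.

\citet{CC} analyzed a plug-in estimator built from centered sign products.
They proved it minimax optimal near white noise when the ruler is balanced and $n$ lies in a certain range.
They left open whether the remainder term that imposes this range is necessary, and whether their linear dependence on the norm of the observed correlation matrix is sharp.
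We answer both questions and remove the balance condition.
Without that condition the rate is governed by a different functional of the ruler.

\subsection{Notation}

We write $|x|$ for the Euclidean norm, $\norm{M}$ and $\norm{M}_F$ for the operator and Frobenius norms, and $\norm{X}_{L^p}=(\E|X|^p)^{1/p}$.
A matrix is hollow if it has zero diagonal.
For $a\in\R^{d-1}$, $T(a)$ is the hollow symmetric $d\times d$ matrix with off-diagonal entries $a_{|j-k|}$.
The letter $\xi$ denotes a standard Gaussian vector and $Q$ the standard normal survival function.
Throughout, $d\ge2$.
The constant $K$ may change between occurrences.
It is absolute, as are the constants in $\lesssim$ and $\asymp$, unless a dependence is stated.

\subsection{Model and main results}

Let $\Gamma=\gamma_0\{I+T(\rho)\}$ be the covariance, let $m=|\Om|$, and let $q_s\ge1$ count the pairs in $\Om$ at distance $s$.
Put
\[
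\ph=\sum_{s=1}^{d-1}q_s^{-1},\qquad \kobs=\norm{\Gamma_{\Om,\Om}}/\gamma_0 .
\]
With $t=\log(Kd/\delta)$, Theorem~5.3 of \citet{CC} bounds $\norm{\widehat\Gamma_{\rm plug}-\Gamma}/\gamma_0$, with probability $1-\delta$, by a multiple of
\begin{equation}\label{eq:old}
\kobs\sqrt{\frac{\ph t}{n}}+\frac{dt}{n}+\text{curvature and calibration terms}.
\end{equation}
It assumes short memory, $n\gtrsim mt/\kobs$, and correlations bounded away from $\pm1$.
Their Corollaries~5.10 and~5.11 give the minimax rate $\sqrt{\ph\log d/n}$ near white noise, for balanced rulers and $n\gtrsim\max\{\ph,d^2/\ph\}\log d$.

Our results are stated through the \emph{width} of the ruler,
\begin{equation}\label{eq:width}
w=w(\Om)=\E\bigl\lVert T\bigl((\xi_s/\sqrt{q_s})_{s=1}^{d-1}\bigr)\bigr\rVert .
\end{equation}
Suppose the scale lies in a compact window and the correlations stay away from $-1$.
Theorem~\ref{thm:upper} shows that for every ruler, every $n$ and every such $\Gamma$,
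\[
\E\norm{\widehat\Gamma_{\rm plug}-\Gamma}\lesssim\gamma_0\kobs\Bigl(\frac{w}{\sqrt n}+\frac{w^2}{n}\Bigr).
\]
A bias-corrected estimator removes the second term once $n\gtrsim\log d$.
Theorem~\ref{thm:lower} gives a matching lower bound, valid for unquantized samples.
Hence, over classes with bounded spectrum (Corollary~\ref{cor:minimax}),
\begin{equation}\label{eq:main}
\inf_{\widehat\Gamma}\sup_\Gamma\frac{\E\norm{\widehat\Gamma-\Gamma}}{\gamma_0}\asymp\min\Bigl\{1,\frac{w(\Om)}{\sqrt n}\Bigr\}
\qquad\text{for all }\Om,\ d\text{ and }n .
\end{equation}

The width always satisfies $\ph\lesssim w^2\lesssim\ph\log d$, and both ends occur.
For sparse rulers, $m\le d^{1-\alpha}$, it has the closed form $w^2\asymp_\alpha\ph+\ph_*\log d$, where $\ph_*$ is the largest contribution of a dyadic block of lags to $\ph$ (Proposition~\ref{prop:width}).
For rulers with $m\asymp\sqrt d$, \eqref{eq:main} agrees with the rate of \citet{CC}.
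For the full ruler it gives $\sqrt{\log d/n}$ as soon as $n\ge\log d$, whereas \eqref{eq:old} is of order $\log d/\sqrt n+d\log d/n$.
Finally, for a family of rulers containing both examples, the minimax risk is linear in $\kobs$ up to $\kobs=m^{1-\alpha}$ (Corollary~\ref{cor:kappa}).

\subsection{Relation to existing work}

The closest work is \citet{CC}.
The model, the centering of the signs, the pooled calibration and the plug-in estimator are theirs.
They also proved a variance bound for centered quadratic forms, which Theorem~\ref{thm:HW} strengthens to a tail bound by a different method.
The coefficient $\ph$ appears in the full-precision analysis of \citet{Eldar} and the dithered analysis of \citet{XuYang}.
For Toeplitz estimation under smoothness assumptions see \citet{CRZ}, and for unstructured one-bit estimation see \citet{DMR}.

The Hanson--Wright inequality is known for independent coordinates \citep{RV} and under convex concentration \citep{Adamczak}.
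For Gaussian signs, \citet{BK} proved subgaussianity and \citet{ZV} a bounded-differences inequality, both with constants depending on the condition number.
For linear statistics, dependence on the top eigenvalue alone follows from the H\"older inequality of \citet{CDP}.
We know of no earlier Hanson--Wright inequality for signs with that dependence.
Our proof uses the variational formula of \citet{BD}, in the tradition of stochastic proofs of Gaussian inequalities \citep{Lehec}.

Norms of random Toeplitz and Hankel matrices were studied by \citet{Meckes} and \citet{NP}, among others.
We rely on the test-vector theorem of \citet{Bonsall} and on generic chaining \citep{Talagrand,Dirksen}.
Gaussian-width lower bounds for mean estimation in a general norm appear in \citet{DL}.
Ours comes from a version, for general norms, of the van Trees inequality \citep{GL}.
Bias correction by unbiased estimation of an approximating polynomial is a standard device \citep{LNS,CaiLow}.

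\subsection{Organization of the paper}

Section~\ref{sec:model} defines the estimators, Section~\ref{sec:width} describes the width, and Section~\ref{sec:HW} states the concentration theorem.
The risk bounds are in Section~\ref{sec:bounds}, and Section~\ref{sec:disc} lists what remains open.
The proofs are in the supplement.

\section{Statistical model and estimators}\label{sec:model}

\subsection{Observations and marginal calibration}

Let $X^{(1)},\ldots,X^{(n)}$ be independent $\mathcal N(0,\Gamma)$ vectors.
The data are $Y_j^{(\ell)}=\sign(X_j^{(\ell)}-\lambda)$ for $j\in\Om$.
Put $\Om_s=\{(j,k)\in\Om^2:k-j=s\}$.
We call $\Om$ a ruler when $q_s=|\Om_s|\ge1$ for $1\le s\le d-1$.
The normalized threshold is $\tau=\lambda/\sqrt{\gamma_0}$, and each sign has mean $\mu=2Q(\tau)-1$.

\begin{assumption}\label{ass}
For known $\eps\in(0,1/4]$ and $0<\tau_{\min}<\tau_{\max}<\infty$, we have $\tau\in[\tau_{\min},\tau_{\max}]$ and $\rho_s\ge-1+2\eps$ for all $s$.
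\end{assumption}

We refer to $\eps,\tau_{\min},\tau_{\max}$ as the regularity parameters.
Let $\widehat\mu$ be the average of all signs, clipped to $[2Q(\tau_{\max})-1,2Q(\tau_{\min})-1]$.
Define $\widehat\tau$ by $\widehat\mu=2Q(\widehat\tau)-1$, and put $\widehat\gamma_0=(\lambda/\widehat\tau)^2$.

\subsection{The link and the plug-in estimator}

By the identity of \citet{Plackett}, two signs with Gaussian correlation $r$ have covariance
\begin{equation}\label{eq:link}
c(r;\tau)=\frac2\pi\int_0^r e^{-\tau^2/(1+x)}\frac{dx}{\sqrt{1-x^2}} .
\end{equation}
Let $\psi(u;\tau)$ be the $r\in[-1+\eps,1]$ that minimizes $|c(r;\tau)-u|$.
Set
\begin{equation}\label{eq:y}
y_s^{(\ell)}=\frac1{q_s}\sum_{(j,k)\in\Om_s}(Y_j^{(\ell)}-\widehat\mu)(Y_k^{(\ell)}-\widehat\mu),\qquad
\widehat c_s=\frac1n\sum_{\ell=1}^ny_s^{(\ell)} .
\end{equation}
The plug-in estimator is $\widehat\Gamma_{\rm plug}=\widehat\gamma_0\{I+T(\widehat\rho)\}$ with $\widehat\rho_s=\psi(\widehat c_s;\widehat\tau)$.
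\citet{CC} also clip $\widehat\rho_s$ at $1-\eps$ and assume $\rho_s\le1-2\eps$.
Under that assumption our results hold for their version too.

\subsection{A bias-corrected estimator}\label{subsec:bc}

The inverse link has an analytic form.
For $|\vartheta|<\pi$ put
\[
\widetilde c(\vartheta;\tau)=\frac2\pi\int_\vartheta^{\pi/2}e^{-\tau^2/(1+\cos x)}\,dx ,
\]
so that $\widetilde c(\vartheta;\tau)=c(\cos\vartheta;\tau)$ for $\vartheta\ge0$.
This function is analytic, with negative derivative in $\vartheta$.
Let $\vartheta(u;\tau)$ be its inverse, and define
\[
\widetilde\psi(u;\tau)=\cos\vartheta(u;\tau),\qquad
\mathcal I_\tau=\widetilde c\bigl([-\pi/2,\arccos(-1+\eps)];\tau\bigr).
\]
For $z\in\R^N$, let $U_i(z)$ be the average of the products of $i$ entries of $z$ with distinct indices, with $U_0=1$.

Put $n'=\lfloor n/3\rfloor$ and compute $\widehat\mu,\widehat\tau,\widehat\gamma_0$ from the first $n-2n'$ snapshots only.
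Let $y_s\in\R^{2n'}$ collect the values $y_s^{(\ell)}$ for the other snapshots.
Let $P(u)=\sum_{i\le J}\beta_iu^i$ be the Chebyshev expansion of $\widetilde\psi(\cdot;\widehat\tau)$ on $\mathcal I_{\widehat\tau}$, truncated at degree $J=\lceil K_0\log(dn)\rceil$.
Here $K_0$ is a large constant depending on the regularity parameters.
The bias-corrected estimator is
\[
\widehat\Gamma_{\rm bc}=\widehat\gamma_0\{I+T(\widehat\rho^{\,\rm bc})\},\qquad
\widehat\rho_s^{\,\rm bc}=\sum_{i=0}^J\beta_iU_i(y_s).
\]

\subsection{Risk and covariance classes}

For a class $\mathcal P$, write $\Rbit(\mathcal P)=\inf_{\widehat\Gamma}\sup_{\Gamma\in\mathcal P}\E\norm{\widehat\Gamma-\Gamma}/\gamma_0$, the infimum being over functions of the signs.
Write $\Rreal(\mathcal P)$ when the estimator may use the real values $X^{(\ell)}_j$, $j\in\Om$.
Clearly $\Rreal\le\Rbit$.
We use three classes of positive semidefinite Toeplitz matrices:
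\begin{align*}
\mathcal P(c_0)&=\{\Gamma:\ \norm{T(\rho)}\le c_0\},\\
\mathcal K(\kappa)&=\{\Gamma:\ \kobs\le\kappa,\ \max_s|\rho_s|\le1/2\},\\
\mathcal Q(L)&=\{\Gamma:\ \text{Assumption~\ref{ass} holds and }\norm{\Gamma}\le L\gamma_0\}.
\end{align*}
In the first two, $\gamma_0$ is a fixed value with $\tau\in[\tau_{\min},\tau_{\max}]$.
In the third it is unknown.

\section{The design functional: the width of a ruler}\label{sec:width}

Define a norm on $\R^{d-1}$ by $N(a)=\norm{T((a_s/\sqrt{q_s})_s)}$, so that $w=\E N(\xi)$.
Group the lags by their distance from the aperture:
\[
\Lambda_i=\{1\le s<d:\ 2^i\le d-s<2^{i+1}\},\qquad \ph_*=\max_{i\ge0}\sum_{s\in\Lambda_i}q_s^{-1}.
\]
Since $q_s\le d-s$, every ruler has $\ph\ge\log d$ and $\ph_*\ge1$.

\begin{proposition}[Size of the width]\label{prop:width}
For every ruler, $\ph_*\gtrsim d^2/m^2$ and
\[
\ph+\ph_*\log\ph_*\ \lesssim\ w^2\ \lesssim\ \ph+\ph_*\log d .
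\]
If $m\le d^{1-\alpha}$ for some $\alpha>0$, then $w^2\asymp\ph+\ph_*\log d$, with constants depending on $\alpha$.
\end{proposition}

If $m\asymp\sqrt d$, then $\ph\asymp\ph_*\asymp d$ and $w^2\asymp\ph\log d$.
For the full ruler, $\ph_*=1$ and $w^2\asymp\ph\asymp\log d$.
The logarithm can also disappear for sparse rulers.

\begin{remark}[A sparse ruler with $w^2\asymp\ph$]\label{rem:example}
Let $d=k^4$ with $k$ large.
Let $\Om$ consist of the first $k^2$ coordinates, the last $k^2$, the multiples of $k$, and all $j$ with $(j\bmod k^2)<k$.
Then $m\asymp d^{3/4}$.
Every residue modulo $k^2$ has the form $ak-b$ with $0\le b<k$, so $q_s\ge\lfloor(d-s)/k^2\rfloor$.
Also $q_s=d-s$ when $d-s\le k^2$.
Hence $\ph_*\le2k^2$.
If $k^3\le2^i\le d/2$, a pair with lag in $\Lambda_i$ has one end among the first $2^{i+1}$ coordinates and the other among the last $2^{i+1}$.
Thus $\sum_{\Lambda_i}q_s\lesssim4^i/k^2$, and Cauchy--Schwarz gives $\sum_{\Lambda_i}q_s^{-1}\gtrsim k^2$.
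There are order $\log d$ such blocks, so $w^2\asymp\ph\asymp\sqrt d\log d$.
\end{remark}

The next result transfers scalar tail bounds to the norm $N$ with no logarithmic loss.
It is used in both the upper and the lower bound.

\begin{proposition}[Comparison with the Gaussian width]\label{prop:compare}
Let $Z$ be a random vector in $\R^{d-1}$ such that $\E e^{\ip aZ}\le e^{|a|^2}$ whenever $|a|\le\sqrt n$.
Then, for all $p\ge1$,
\[
\norm{N(Z)}_{L^p}\lesssim W_{n,p}:=\Bigl(1+\sqrt{\frac{p+\log d}{n}}\Bigr)\bigl(w+\sqrt{\ph p}\bigr).
\]
\end{proposition}

In particular $W_{n,1}\lesssim w$ when $n\ge\log d$.

\section{A Hanson--Wright theorem for centered sparse-pair statistics}\label{sec:HW}

\begin{theorem}\label{thm:HW}
Let $g\sim\mathcal N(0,C)$, where $C$ is any $m\times m$ correlation matrix, and put $\kappa=\norm C$.
Let $v_i=h_i(g_i)$, where $h_i:\R\to[-1,1]$ is measurable and $\E v_i=0$.
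Let $A$ be real, symmetric and hollow.

\noindent\textup{(a)} Let $0<\delta\le1/2$.
Suppose that whenever $A_{ij}\ne0$, either $h_i$ and $h_j$ are both monotone or $|C_{ij}|\le1-\delta$.
Then
\[
\log\E e^{z(v^\top Av-\E v^\top Av)}\le2000\,\delta^{-2}z^2\kappa^2\norm A_F^2
\qquad\text{for }|z|\le\frac1{400\kappa\norm A}.
\]

\noindent\textup{(b)} Suppose all $h_i$ are monotone.
Let $a\in\R^m$, $F=\ip av+v^\top Av$ and $r_i=|a_i|+\sum_j|A_{ij}|$.
Then $\log\E e^{z(F-\E F)}\le150z^2\kappa|r|^2$ for all real $z$.
\end{theorem}

For centered threshold signs we may take $\delta=1/2$.
Chernoff's bound then gives, for every correlation matrix and all thresholds,
\[
\Prb\bigl\{|v^\top Av-\E v^\top Av|>K\kappa(\norm A_F\sqrt t+\norm At)\bigr\}\le2e^{-t},\qquad t>0 .
\]
Letting $z\to0$ in (a) recovers the variance bound in Theorem~4.1 of \citet{CC}.
It also shows that their separation assumption is unnecessary for signs.

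\begin{remark}[Some hypothesis is needed in (a)]
Let $\xi_0,\ldots,\xi_M$ be independent standard normal variables, and put $g_i^\pm=\sqrt{1-1/M}\,\xi_i\pm\xi_0/\sqrt M$ and $h(x)=\sin(\sqrt Mx)$.
Then $\kappa=2$, and $\sum_ih(g_i^+)h(g_i^-)$ is a quadratic form with $\norm A_F^2=M/2$.
It equals $(M/2)\cos(2\xi_0)$ plus an independent term, so its variance has order $M^2$.
\end{remark}

\section{Operator-norm bounds and matching lower bounds}\label{sec:bounds}

\subsection{Upper bounds}

\begin{theorem}[Upper bounds for every ruler]\label{thm:upper}
Let Assumption~\ref{ass} hold.
There is a constant $K$, depending only on the regularity parameters, for which the following statements hold.

\noindent\textup{(a) Plug-in estimator.}
For all $n\ge1$ and $p\ge1$,
\begin{equation}\label{eq:upper}
\bigl(\E\norm{\widehat\Gamma_{\rm plug}-\Gamma}^p\bigr)^{1/p}
\le K\gamma_0\Bigl\{\kobs\frac{W_{n,p}}{\sqrt n}+\min\{\kobs\ph,d\}\frac pn\Bigr\}.
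\end{equation}
In particular, $\E\norm{\widehat\Gamma_{\rm plug}-\Gamma}\le K\gamma_0\kobs(w/\sqrt n+w^2/n)$.

\noindent\textup{(b) Bias-corrected estimator.}
For all $n\ge K\log d$,
\[
\E\norm{\widehat\Gamma_{\rm bc}-\Gamma}\le K\gamma_0\kobs\frac w{\sqrt n}.
\]
\end{theorem}

To compare with \eqref{eq:old}, take $p=\log(e/\delta)$ and $t=\log(ed/\delta)$, and apply Markov's inequality.
If $n\ge\ph t$, the plug-in error is at most
\[
K\gamma_0\kobs\frac{w+\sqrt{\ph p}}{\sqrt n}\lesssim\gamma_0\kobs\sqrt{\frac{\ph t}{n}}
\]
with probability $1-\delta$.
So all remainders in \eqref{eq:old} can be deleted in this range.
The short-memory assumption, the condition $n\gtrsim mt/\kobs$ and the separation from $+1$ are not used.

\subsection{Lower bounds and minimax rates}

\begin{theorem}[Width lower bound]\label{thm:lower}
For every ruler, every $n\ge1$ and every $c_0\in(0,1/2]$,
\[
\Rreal(\mathcal P(c_0))\gtrsim\min\{c_0,w/\sqrt n\}.
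\]
\end{theorem}

\begin{corollary}[Minimax rate]\label{cor:minimax}
Let $c_0\in(0,1/2]$ and $\mathcal P(c_0)\subset\mathcal P\subset\mathcal Q(L)$.
For every ruler and every $n\ge1$,
\[
\Rbit(\mathcal P)\asymp\Rreal(\mathcal P)\asymp\min\{1,w/\sqrt n\},
\]
with constants depending only on $c_0$, $L$ and the regularity parameters.
The plug-in estimator attains the rate whenever $n\ge w^2$.
\end{corollary}

Indeed, $\kobs\le L$ on $\mathcal Q(L)$, so Theorem~\ref{thm:upper}(a) suffices when $n\ge w^2$.
For smaller $n$, the zero matrix has risk at most $L$.
The corollary covers $\mathcal P=\mathcal Q(L)$ for every $L>1$.

By Remark~\ref{rem:example}, the rate $\sqrt{\ph\log d/n}$ is too large by a factor $\sqrt{\log d}$ for some sparse rulers.
We next let the spectral bound grow.

\begin{theorem}[Dependence on the observed spectral norm]\label{thm:kappa}
For every ruler, every $n\ge1$ and $2\le\kappa\le m/576$,
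\[
\Rreal(\mathcal K(\kappa))\gtrsim\kappa\,\frac dm\,\min\Bigl\{1,\sqrt{\frac{\log(m/\kappa)}n}\Bigr\}.
\]
\end{theorem}

\begin{corollary}\label{cor:kappa}
Suppose $\ph_*\le Ld^2/m^2$, $2\le\kappa\le m^{1-\alpha}$ and $n\ge K\log d$, with $\alpha>0$ and $K$ as in Theorem~\ref{thm:upper}.
Then
\[
\Rbit(\mathcal K(\kappa))\asymp\Rreal(\mathcal K(\kappa))\asymp\kappa\,\frac dm\sqrt{\frac{\log d}n},
\]
with constants depending only on $L$, $\alpha$ and the regularity parameters.
\end{corollary}

The condition on $\ph_*$ holds for rulers with $m\asymp\sqrt d$, for the full ruler, and for the ruler of Remark~\ref{rem:example}.
So the factor $\kobs$ cannot be replaced by a smaller power.

\begin{remark}[Separation from $-1$ is necessary]
Take any ruler and let $\rho_{d-1}$ be the only nonzero correlation, so that $\norm\Gamma\le2\gamma_0$.
Compare $\rho_{d-1}=-1$ with $\rho_{d-1}=-1+\eta$, where $\eta=\min\{1,\tau^2/\log(en)\}$.
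The laws of one quantized snapshot are at total variation distance
$\frac12\{c(-1+\eta;\tau)-c(-1;\tau)\}\le\frac12e^{-\tau^2/\eta}\le1/(2n)$.
By Le Cam's two-point bound, the one-bit risk is at least of order $\eta$.
It therefore decays no faster than $1/\log n$.
\end{remark}

\section{Discussion}\label{sec:disc}

On classes with bounded spectrum, the ruler affects the risk only through its width, and the comparator costs a constant factor at every sample size.
Three questions are not settled here.
We match the dependence on a growing $\kobs$ only under the conditions of Corollary~\ref{cor:kappa}, not for every ruler.
For rulers with $m=d^{1-o(1)}$, the rate is still given by $w$, but the two explicit bounds in Proposition~\ref{prop:width} need not agree.
We have also not tracked the dependence of the constants on the regularity parameters.

\clearpage
{\centering\Large\bfseries Supplementary Material\par}
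\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theHsection}{S\arabic{section}}

\section{Proof of the Hanson--Wright theorem}

The proof bounds the effect of an adapted drift on the quadratic form.
The drift is switched off separately in each coordinate once its effect there reaches order one.
Few coordinates are switched off, and they are handled by boundedness.

\subsection*{Smoothing and the variational formula}

Replace $h_i$ by $x\mapsto\E h_i(\sqrt{1-\sigma^2}\,x+\sigma\xi_1)$.
This preserves the bound $|h_i|\le1$, centering and monotonicity, and it converges to $h_i$ in Gaussian $L^2$ as $\sigma\to0$.
By bounded convergence, we may assume that each $h_i$ is smooth with bounded derivatives.
All stochastic integrals below then have bounded integrands.
In part (b) we set $\delta=1/2$.

Let $B$ be a standard Brownian motion in $\R^m$.
For bounded Borel $f$, \citet{BD} proved
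\begin{equation}\label{eq:BD}
\log\E e^{f(B_1)}=\sup_u\E\Bigl[f\Bigl(B_1+\int_0^1u\,dt\Bigr)-\frac12\int_0^1|u|^2dt\Bigr],
\end{equation}
where $u$ ranges over progressively measurable processes with $D:=\E\int_0^1|u|^2dt<\infty$.
Fix such a $u$, and put
\[
G=C^{1/2}B,\qquad b=C^{1/2}u,\qquad X(t)=G(t)+\int_0^tb,\qquad e_i=\E\int_0^1b_i^2\,dt .
\]
Then $\sum_ie_i\le\kappa D$, and each $G_i$ is a standard Brownian motion.
Write $V=(h_i(X_i(1)))_i$ for the drifted version of $v$.

\subsection*{Stopping the drift}

Let $f_i(t,x)=\E h_i(x+\sqrt{1-t}\,\xi_1)$.
Let $\sigma_i$ be the first time $t\le1$ at which
\[
\Bigl|\int_0^t\partial_xf_i(s,X_i(s))\,b_i(s)\,ds\Bigr|=1\qquad\text{or}\qquad\int_0^tb_i^2\,ds=1,
\]
with $\sigma_i=\infty$ if there is none.
Put $\widetilde b_i(t)=b_i(t)\mathbf 1\{t\le\sigma_i\}$ and $\widetilde X_i(t)=G_i(t)+\int_0^t\widetilde b_i$.
Let $M_i(t)=f_i(t,\widetilde X_i(t))$ and $p_i(t)=\partial_xf_i(t,\widetilde X_i(t))$.
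Since $M_i(0)=0$, It\^o's formula gives
\[
M_i=U_i+R_i,\qquad U_i(t)=\int_0^tp_i\,dG_i,\qquad R_i(t)=\int_0^tp_i\widetilde b_i\,ds .
\]
By construction, $|M_i|\le1$, $|R_i|\le1$ and $\int_0^1\widetilde b_i^2\le1$.

Let $a_{i,k}(t)$ and $a'_{i,k}(t)$, $k\ge0$, be the coefficients in the orthonormal Hermite basis of
\[
y\mapsto h_i(\widetilde X_i(t)+\sqrt{1-t}\,y)\qquad\text{and}\qquad y\mapsto h_i'(\widetilde X_i(t)+\sqrt{1-t}\,y).
\]
Thus $a_{i,0}=M_i$, $a'_{i,0}=p_i$ and $\sum_ka_{i,k}^2\le1$.
With $\varrho=(1-\delta)^2$, define $S_i=\sum_{k\ge0}\varrho^k(a'_{i,k})^2$.

\begin{lemma}[One-coordinate estimates]\label{lem:one}
For every $i$,
\[
\E\int_0^1p_i^2\,dt\le4,\qquad \E R_i(1)^2\le9e_i,\qquad \Prb(\sigma_i\le1)\le10e_i,\qquad \E\int_0^1S_i\,dt\le9\delta^{-2}.
\]
\end{lemma}

\begin{proof}
Drop the index $i$.
The first bound follows from $|U|\le2$ and the It\^o isometry.
For the second, the process $R^2(2-M^2)$ starts at $0$, dominates $R^2$, and has drift
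\[
2R(2-M^2)p\widetilde b-2R^2Mp\widetilde b-R^2p^2\le6|Rp||\widetilde b|-(Rp)^2\le9\widetilde b^2 .
\]
On $\{\sigma\le1\}$, either $|R(1)|=1$ or $\int_0^1b^2\ge1$.
Markov's inequality gives the third bound.

For the fourth, let $(\zeta,\zeta')$ be standard normal variables with correlation $\varrho$, and put
\[
H(t,x,y)=\E\,h(x+\sqrt{1-t}\,\zeta)\,h(y+\sqrt{1-t}\,\zeta'),\qquad \Psi(t,x)=H(t,x,x).
\]
Then $\partial_tH+\frac12(H_{xx}+H_{yy})+\varrho H_{xy}=0$, so $\partial_t\Psi+\frac12\Psi_{xx}=(1-\varrho)H_{xy}(t,x,x)$.
At $x=\widetilde X(t)$, Mehler's formula gives
\[
\Psi=\sum_k\varrho^ka_k^2\in[0,1],\qquad H_{xy}=S,\qquad |\Psi_x|=2\Bigl|\sum_k\varrho^ka_ka_k'\Bigr|\le2\sqrt S .
\]
Let $\mathsf s^2=\E\int_0^1S\,dt<\infty$.
It\^o's formula and $\int_0^1\widetilde b^2\le1$ yield $(1-\varrho)\mathsf s^2\le1+2\mathsf s$.
Since $1-\varrho\ge\delta$, we get $\mathsf s\le3/\delta$.
\end{proof}

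From now on $M$, $U$ and $R$ are evaluated at time $1$ unless they appear in a time integral.
Put $\Delta=V-M$ and $\Xi=R+\Delta$.
As $|\Delta_i|\le2\cdot\mathbf 1\{\sigma_i\le1\}$, Lemma~\ref{lem:one} gives
\begin{equation}\label{eq:Xi}
\E\Delta_i^2\le40e_i,\qquad \E|\Xi|^2\le100\kappa D .
\end{equation}
The It\^o isometry and $C\preceq\kappa I$ give
\begin{equation}\label{eq:AU}
\E|AU|^2\le\kappa\sum_{i,j}A_{ij}^2\,\E\int_0^1p_j^2\,dt\le4\kappa\norm A_F^2 .
\end{equation}

\subsection*{Final assembly}

Let $F_{ij}(t,x,y)=\E\,h_i(x+\sqrt{1-t}\,g_i)\,h_j(y+\sqrt{1-t}\,g_j)$, which solves the backward equation of $(G_i,G_j)$.
By It\^o's formula and the symmetry of $A$,
\begin{equation}\label{eq:ito}
\E M^\top AM-\E v^\top Av=2\,\E\int_0^1\sum_{i,j}A_{ij}\,\widetilde b_i\,\partial_xF_{ij}(t,\widetilde X_i,\widetilde X_j)\,dt .
\end{equation}
Mehler's formula gives $\partial_xF_{ij}=p_iM_j+E_{ij}$, where $E_{ij}=\sum_{k\ge1}C_{ij}^ka'_{i,k}a_{j,k}$.
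If $h_i$ is monotone, then $h_i'$ has constant sign, and therefore
\begin{equation}\label{eq:mono}
|\partial_xF_{ij}|\le|p_i| .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:HW}(a)]
We first claim that $|E_{ij}|\le4|C_{ij}|\sqrt{S_i}$ whenever $A_{ij}\ne0$.
If $|C_{ij}|\le1-\delta$, then $C_{ij}^{2k}\le4C_{ij}^2\varrho^k$ for $k\ge1$, and Cauchy--Schwarz proves the claim.
Otherwise $h_i$ is monotone and $|C_{ij}|>1/2$, so \eqref{eq:mono} gives $|E_{ij}|\le2|p_i|\le4|C_{ij}|\sqrt{S_i}$.

Let $A_i$ be the $i$th row of $A$.
Since $\sum_jC_{ij}^2=(C^2)_{ii}\le\kappa$, the terms $E_{ij}$ contribute to \eqref{eq:ito} at most
\[
8\sqrt\kappa\sum_i|A_i|\,\E\int_0^1|\widetilde b_i|\sqrt{S_i}\,dt
\le\frac{24\sqrt\kappa}\delta\sum_i|A_i|\sqrt{e_i}\le\frac{24}\delta\kappa\norm A_F\sqrt D .
\]
The process $R$ has finite variation, so integration by parts shows that the terms $p_iM_j$ contribute
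\[
2\,\E\int_0^1(U+R)^\top A\,dR=\E[2R^\top AU+R^\top AR].
\]
Also $V^\top AV-M^\top AM=2\Delta^\top A(U+R)+\Delta^\top A\Delta$.
The last two expressions add up, in expectation, to $\E[2\Xi^\top AU+\Xi^\top A\Xi]$.
By \eqref{eq:Xi} and \eqref{eq:AU}, this is at most $40\kappa\norm A_F\sqrt D+100\kappa\norm AD$.
Hence
\[
\E V^\top AV-\E v^\top Av\le44\delta^{-1}\kappa\norm A_F\sqrt D+100\kappa\norm AD .
\]
For $0<z\le1/(400\kappa\norm A)$, \eqref{eq:BD} now bounds the centered log-Laplace transform by
\[
\sup_{D\ge0}\bigl\{44z\delta^{-1}\kappa\norm A_F\sqrt D-D/4\bigr\}=44^2\delta^{-2}z^2\kappa^2\norm A_F^2 .
\]
For negative $z$, replace $A$ by $-A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HW}(b)]
Regard $F$ as a function of $v$.
We have $\E\ip aM=\E\ip aR$ and $|F(V)-F(M)|\le2\sum_ir_i|\Delta_i|$.
Together with \eqref{eq:ito} and \eqref{eq:mono}, this gives
\[
\E F(V)-\E F(v)\le2\sum_ir_i\Bigl(\E\int_0^1|p_i\widetilde b_i|\,dt+\E|\Delta_i|\Bigr)
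\le17\sum_ir_i\sqrt{e_i}\le17|r|\sqrt{\kappa D}.
\]
The same holds for $-F$.
Apply \eqref{eq:BD} and maximize over $D$.
\end{proof}

\section{Proofs of the width estimates}

\begin{lemma}[Polynomially many Euclidean tests]\label{lem:tests}
There are $M\le Kd^3$ linear maps $B_1,\ldots,B_M$ from $\R^{d-1}$ to Euclidean spaces such that
\[
\max_j|B_ja|\le N(a)\le K\max_j|B_ja|\qquad\text{for all }a .
\]
\end{lemma}

\begin{proof}
After rescaling the coordinates, it suffices to treat the norm of $T=T(a)$.
Let $x_\theta=(e^{\mathrm ij\theta})_{0\le j<d}$ and
\[
f(\theta)=d^{-1}x_\theta^*Tx_\theta=2\sum_s(1-s/d)a_s\cos s\theta .
\]
The matrix $F=T(((1-s/d)a_s)_s)$ has symbol $f$, so $\norm F\le\sup|f|\le\norm T$.
By Bernstein's inequality for trigonometric polynomials, $\sup|f|$ is at most twice the maximum of $|f|$ over a fixed grid of $Kd$ points.

Write $T=F+U+U^\top$, where $U_{jk}=a_{k-j}(k-j)/d$ for $k>j$ and $U_{jk}=0$ otherwise.
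If $D$ is diagonal with entries $j/d-1/2$, then $U-U^\top=TD-DT$ has norm at most $\norm T$.
Also $\norm{U+U^\top}\le2\norm T$.
Hence $\norm U\le\frac32\norm T$.

Reversing the columns of $U$ gives a matrix $H$ whose $(j,k)$ entry depends only on $j+k$ and vanishes for $j+k\ge d-1$.
Padded with zeros, it is an infinite Hankel matrix.
The theorem of \citet{Bonsall}, with the constant of \citet[Theorem~1.1]{Treil}, states that a Hankel matrix satisfies
\[
\norm H\le2\sqrt e\,\sup_{z\in\mathbb C,\,|z|<1}|Hk_z|,\qquad k_z=(1-|z|^2)^{1/2}(z^j)_{j\ge0}.
\]
Here we may truncate the unit vector $k_z$ to its first $d$ coordinates.
Then $|k_z-k_{z'}|\le\sqrt{2d|z-z'|}+d^{3/2}|z-z'|$.
So a fixed net of $Kd^3$ points in the disk approximates every $k_z$ within $1/(4\sqrt e)$, and $\norm H\le4\sqrt e\max|Hk_z|$ over the net.
The maps $a\mapsto f(\theta)$ on the grid and $a\mapsto\frac23Hk_z$ on the net have the required properties.
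\end{proof}

For any matrix $B$, Jensen's inequality in a singular basis gives $\E|B\xi|\ge\sqrt{2/\pi}\norm B_F$.
We use this several times below.

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
Chernoff's bound gives, for all $a\ne0$, $u\ge0$ and $k\ge1$,
\begin{equation}\label{eq:scalar}
\Prb\bigl\{|\ip aZ|\ge2(\sqrt u+u/\sqrt n)|a|\bigr\}\le2e^{-u},\qquad
\norm{\ip aZ}_{L^k}\lesssim(\sqrt k+k/\sqrt n)|a| .
\end{equation}
Take $k=p+\log M\lesssim p+\log d$.
Split $B_j=B_j'+B_j''$ by its singular value decomposition, where $B_j'$ retains the singular values above $w/\sqrt k$.
Since $\norm{B_j}_F\le\sqrt{\pi/2}\,w$, the rank of $B_j'$ is at most $2k$.

\parhead{Small singular values}
Let $\xi$ be independent of $Z$.
Conditioning first on $Z$ and then on $\xi$, and using Gaussian concentration, we get
\[
\sqrt k\,\norm{B_j''Z}_{L^k}\lesssim\norm{\ip{\xi}{B_j''Z}}_{L^k}
\lesssim(\sqrt k+k/\sqrt n)\bigl(\norm{B_j''}_F+\sqrt k\norm{B_j''}\bigr).
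\]
The last factor is at most $3w$.
As $M^{1/k}\le e$, it follows that $\norm{\max_j|B_j''Z|}_{L^p}\lesssim(1+\sqrt{k/n})w$.

\parhead{Large singular values}
For each $j$, take a $1/2$-net of the unit sphere of the range of $B_j'$, with at most $5^{2k}$ points.
Let $S$ consist of $0$ and all vectors $B_j^\top y$ with $y$ in the $j$th net.
Then $\log|S|\lesssim k$ and $\max_j|B_j'Z|\le2\max_{x\in S}|\ip xZ|$.
Each $x\in S$ satisfies $|\ip xa|\le N(a)$ for all $a$.
The row-sum bound gives $N(a)\le2\sqrt\ph\,|a|$, so $|x|\le2\sqrt\ph$.

Recall that $\gamma_\alpha(S)=\inf\sup_{x\in S}\sum_{l\ge0}2^{l/\alpha}\operatorname{dist}(x,S_l)$, the infimum being over subsets $S_l\subset S$ with $|S_0|=1$ and $|S_l|\le2^{2^l}$.
The majorizing measure theorem \citep{Talagrand} gives $\gamma_2(S)\lesssim\E\max_{x\in S}\ip x\xi\le w$.
We may take $S_l=S$ once $2^{2^l}\ge|S|$, so $\gamma_1(S)\lesssim\sqrt k\,\gamma_2(S)$.
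For increments obeying the tail bound in \eqref{eq:scalar}, Theorem~3.5 of \citet{Dirksen} states that
\[
\Bigl\lVert\max_{x\in S}|\ip xZ|\Bigr\rVert_{L^p}\lesssim\gamma_2(S)+\frac{\gamma_1(S)}{\sqrt n}+\max_{x\in S}\norm{\ip xZ}_{L^p}.
\]
The right side is at most $K(1+\sqrt{k/n})(w+\sqrt{\ph p})$.
Lemma~\ref{lem:tests} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:width}]
The lags $s\le d/2$ lie in at most two blocks, and $\sum_sq_s\le m^2/2$.
Cauchy--Schwarz therefore gives $\ph_*\gtrsim d^2/m^2$.

\parhead{Upper bound}
For a real unit vector $x$, put $r_x(s)=\sum_jx_jx_{j+s}$.
Then $N(a)=2\sup_x|\sum_sa_sr_x(s)/\sqrt{q_s}|$.
We use the argument behind Paley's inequality.
With $y_l=x_{d-1-l}$, we have $r_x(s)=\sum_{j+l=d-s-1}x_jy_l$.
If $s\in\Lambda_i$, the larger of $j$ and $l$ lies in $I_i=\{j:2^{i-1}<j+1<2^{i+1}\}$.
Hence $|r_x(s)|\le|x_{I_i}|+|y_{I_i}|$.
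Each index lies in at most two sets $I_i$, so $\sum_sr_x(s)^2/q_s\le8\ph_*$.

It follows that $N(a)\lesssim\sqrt{\ph_*}\,|a|$, and so $\norm{B_j}\lesssim\sqrt{\ph_*}$.
The $s$th column of $B_j$ has length at most $2/\sqrt{q_s}$, so $\norm{B_j}_F\le2\sqrt\ph$.
Gaussian concentration and a union bound give $w\lesssim\E\max_j|B_j\xi|\lesssim\sqrt\ph+\sqrt{\ph_*\log d}$.

\parhead{Lower bound}
The first column of the matrix in \eqref{eq:width} gives $w\ge\sqrt{2\ph/\pi}$.
We may thus assume $\ph_*\ge20$.
Let $\Lambda_i$ attain $\ph_*$.
Let $x$ be the normalized indicator of the first $2^{i+1}$ and the last $2^{i+1}$ coordinates, or of all coordinates if these overlap.
Then $r_x(s)\ge1/4$ on $\Lambda_i$.
Testing on the vectors $(x_je^{\mathrm ij\theta})_j$ gives
\[
N(\xi)\ge\sup_\theta2\sum_s\xi_sr_x(s)q_s^{-1/2}\cos s\theta .
\]
The increments of this Gaussian process have variance at least $\frac14\mathsf d(\theta,\theta')$, where
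\[
\mathsf d(\theta,\theta')=\sum_{s\in\Lambda_i}q_s^{-1}(\cos s\theta-\cos s\theta')^2 .
\]
For independent uniform $\theta,\theta'$, the summands are uncorrelated.
So $\mathsf d$ has mean $\ph_*$ and variance $\frac54\sum_{\Lambda_i}q_s^{-2}\le\frac54\ph_*$, and $\Prb(\mathsf d<\ph_*/2)\le5/\ph_*$.
By a union bound, there are $\lfloor\sqrt{\ph_*/5}\rfloor\ge2$ frequencies with pairwise $\mathsf d\ge\ph_*/2$.
Sudakov's inequality gives $w\gtrsim\sqrt{\ph_*\log\ph_*}$.

Finally, $m\le d^{1-\alpha}$ implies $\ph_*\gtrsim d^{2\alpha}$.
Then $\log d\lesssim_\alpha1+\log\ph_*$, and the two bounds agree.
\end{proof}

\section{Proof of the upper bounds}

In this section constants may depend on the regularity parameters.
We write $\kappa=\kobs\in[1,m]$ and $c_s=c(\rho_s;\tau)$.

\subsection{Inverse-link stability}

\begin{lemma}\label{lem:link}
There is $\eta_0>0$ with the following properties.
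Let $r\in[-1+2\eps,1]$ and $\tau,\tau'\in[\tau_{\min},\tau_{\max}]$.
Put $u_0=c(r;\tau)$ and $\omega=\frac\pi2e^{\tau^2/(1+r)}\sqrt{1-r^2}$, so that $0\le\omega\le K$.

\noindent\textup{(i)} For all real $u$,
\[
\bigl|(\tau/\tau')^2\psi(u;\tau')-r-\omega(u-u_0)\bigr|\lesssim|r||\tau'-\tau|+(\tau'-\tau)^2+(u-u_0)^2 .
\]

\noindent\textup{(ii)} If $|u-u_0|+|\tau'-\tau|\le\eta_0$, then $u\in\mathcal I_{\tau'}$, and \textup{(i)} holds with $\widetilde\psi$ in place of $\psi$.

\noindent\textup{(iii)} The degree-$J$ Chebyshev truncation $P$ of $\widetilde\psi(\cdot;\tau')$ satisfies, on $\mathcal I_{\tau'}$,
\[
|P-\widetilde\psi(\cdot;\tau')|\le Ke^{-J/K},\qquad |P^{(i)}|/i!\le K^{i+1}\quad(i\ge0).
\]
\end{lemma}

\begin{proof}
The points $(u_0,\tau)$ form a compact subset of the interior of $\{(u,\tau'):\tau'>0,\ u\in\mathcal I_{\tau'}\}$.
On the latter set $\vartheta(u;\tau')$ is analytic, $\widetilde\psi=\cos\vartheta$ and $\psi=\cos\max\{\vartheta,0\}$.
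The function $\cos\max\{\cdot,0\}$ has a Lipschitz derivative.
So $(\tau/\tau')^2\psi$ and $(\tau/\tau')^2\widetilde\psi$ have uniformly Lipschitz gradients within a fixed distance $\eta_0$ of $(u_0,\tau)$.

At that point both equal $r$ and have gradient $(\omega,\,-2r/\tau-\omega\,\partial_\tau c(r;\tau))$.
By \eqref{eq:link}, $|\partial_\tau c(r;\tau)|\lesssim|\arcsin r|\lesssim|r|$.
Taylor's theorem proves (ii), and it proves (i) within distance $\eta_0$.
Farther away, the left side of (i) is at most $K(1+|u-u_0|)$, which the quadratic terms dominate.

By compactness, $\widetilde\psi(\cdot;\tau')$ extends holomorphically to a complex neighborhood of $\mathcal I_{\tau'}$, with radius and bound independent of $\tau'$.
The lengths of these intervals are bounded above and below.
Hence the Chebyshev coefficients decay at a uniform geometric rate \citep[Theorem~8.1]{Trefethen}.
The truncations are therefore uniformly bounded on a smaller fixed neighborhood, and Cauchy's estimates give (iii).
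\end{proof}

An additional clipping at $1-\eps$ is inactive near $(u_0,\tau)$ when $r\le1-2\eps$.
So (i) also holds for the estimator of \citet{CC}.

\subsection{Sparse-ruler concentration}

Put $v_j^{(\ell)}=Y_j^{(\ell)}-\mu$ and $\eta=|(nm)^{-1}\sum_\ell\sum_{j\in\Om}v_j^{(\ell)}|$.
Define
\[
Z_s=\frac1{nq_s}\sum_\ell\sum_{(j,k)\in\Om_s}v_j^{(\ell)}v_k^{(\ell)}-c_s,\qquad
L_s=\frac1{nq_s}\sum_\ell\sum_{(j,k)\in\Om_s}\bigl(v_j^{(\ell)}+v_k^{(\ell)}\bigr).
\]

\begin{lemma}\label{lem:conc}
For $p\ge1$,
\begin{equation}\label{eq:lagwise}
\norm\eta_{L^p}\lesssim\sqrt{\frac{\kappa p}{nm}},\qquad
\norm\eta_{L^p}+\norm{Z_s}_{L^p}+\norm{L_s}_{L^p}\lesssim\sqrt{\min\Bigl\{\frac\kappa{q_s},1\Bigr\}\frac pn}.
\end{equation}
For deterministic weights $|\omega_s|\le1$,
\begin{equation}\label{eq:spectral}
\bigl(\E\norm{T((\omega_sZ_s)_s)}^p\bigr)^{1/p}\lesssim\kappa\frac{W_{n,p}}{\sqrt n},\qquad
\bigl(\E\norm{T((\omega_sL_s)_s)}^p\bigr)^{1/p}\lesssim\sqrt{\kappa m}\,\frac{W_{n,p}}{\sqrt n}.
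\end{equation}
Moreover,
\begin{equation}\label{eq:S1}
1+\sum_s|\rho_s|\le2\sqrt{m\kappa\ph}.
\end{equation}
\end{lemma}

\begin{proof}
Theorem~\ref{thm:HW} applies to $v^{(\ell)}/2$, whose coordinates are monotone functions of Gaussian variables.
A coordinate belongs to at most two pairs of $\Om_s$.
So the one-snapshot versions of $Z_s$ and $L_s$ have $|r|^2\lesssim1/q_s$ in part (b), and the one-snapshot mean has $|r|^2\lesssim1/m$.
These variables are also bounded.
Independence of the snapshots, Hoeffding's inequality and $q_s\le m$ give \eqref{eq:lagwise}.

For $a\in\R^{d-1}$, let $A$ be hollow and symmetric with $A_{jk}=a_s\omega_s/(2\sqrt{q_s})$ on $\Om_s$.
Then $\norm A\le\norm A_F\le|a|$.
Writing $\mathbf 1$ for the all-ones vector, we have $|A\mathbf 1|\le\sqrt m\,|a|$ and
\begin{align*}
\sum_sa_s\sqrt{nq_s}\,\omega_sZ_s&=n^{-1/2}\sum_\ell\bigl(v^{(\ell)\top}Av^{(\ell)}-\E v^{(\ell)\top}Av^{(\ell)}\bigr),\\
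\sum_sa_s\sqrt{nq_s}\,\omega_sL_s&=2n^{-1/2}\sum_\ell\ip{A\mathbf 1}{v^{(\ell)}} .
\end{align*}
By parts (a) and (b) of Theorem~\ref{thm:HW}, the vectors $(\sqrt{nq_s}\,\omega_sZ_s)_s/(K\kappa)$ and $(\sqrt{nq_s}\,\omega_sL_s)_s/(K\sqrt{\kappa m})$ satisfy the hypothesis of Proposition~\ref{prop:compare}.
This proves \eqref{eq:spectral}.

Finally, $2\sum_sq_s\rho_s^2\le\norm{\Gamma_{\Om,\Om}/\gamma_0}_F^2\le m\kappa$, and Cauchy--Schwarz gives \eqref{eq:S1}.
\end{proof}

Inequality \eqref{eq:S1} is the reason that no short-memory assumption is needed.

\subsection{The plug-in estimator}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(a)]
Let $\Delta=\widehat\mu-\mu$.
Clipping is nonexpansive, and the calibration maps are Lipschitz on the threshold window.
Hence
\begin{equation}\label{eq:cal}
|\Delta|\le\eta\le2,\qquad |\widehat\tau-\tau|+|\widehat\gamma_0/\gamma_0-1|\lesssim\eta .
\end{equation}
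Also $\widehat c_s-c_s=Z_s-\Delta L_s+\Delta^2$ and $\widehat\gamma_0/\gamma_0=(\tau/\widehat\tau)^2$.
Lemma~\ref{lem:link}(i) gives deterministic weights $0\le\omega_s\le K$ such that
\[
(\widehat\gamma_0/\gamma_0)\widehat\rho_s-\rho_s=\omega_sZ_s+\epsilon_s,\qquad
|\epsilon_s|\lesssim|\rho_s|\eta+\eta^2+L_s^2+Z_s^2 .
\]
By the row-sum bound,
\[
\frac{\norm{\widehat\Gamma_{\rm plug}-\Gamma}}{\gamma_0}\lesssim\norm{T((\omega_sZ_s)_s)}+\Bigl(1+\sum_s|\rho_s|\Bigr)\eta+\sum_s(\eta^2+L_s^2+Z_s^2).
\]
By Lemma~\ref{lem:conc}, the three terms have $L^p$ norms at most constant multiples of
\[
\kappa\frac{W_{n,p}}{\sqrt n},\qquad \kappa\sqrt{\frac{\ph p}n},\qquad \min\{\kappa\ph,d\}\frac pn .
\]
The first dominates the second, which proves \eqref{eq:upper}.
The bound in expectation follows from $\log d\le\ph\lesssim w^2$.
\end{proof}

\subsection{The bias-corrected estimator}

We need a Maclaurin-type inequality; see \citet{Tao} for results of this kind.
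If $z\in[-8,8]^{n'}$ has mean $\bar z$ and $1\le i\le n'$, then
\begin{equation}\label{eq:maclaurin}
|U_i(z)|\le\bigl\{e^{3/2}(|\bar z|+8\sqrt{i/n'})\bigr\}^i .
\end{equation}
To prove it, let $\zeta\in\mathbb C$ have modulus $t$.
The AM--GM inequality gives $\prod_\ell|1+\zeta z_\ell|^2\le(1+2t|\bar z|+64t^2)^{n'}$.
By Cauchy's estimate, $\binom{n'}i|U_i(z)|\le t^{-i}\exp(n't|\bar z|+32n't^2)$.
Take $t=(i/n')/(|\bar z|+8\sqrt{i/n'})$ and use $\binom{n'}i\ge(n'/i)^i$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}(b)]
Choose $K_0$ so that the approximation error in Lemma~\ref{lem:link}(iii) is at most $K/(dn)$.
By enlarging the constant in $n\ge K\log d$, we may assume that $n'$ exceeds any prescribed constant multiple of $J+\log(dn)$.
Let $\eta$ and $\Delta$ now refer to the calibration snapshots, of which there are at least $n/3$.

\parhead{Poor calibration}
By \eqref{eq:cal}, there is a constant $\eta_1>0$ such that $\Delta^2+|\widehat\tau-\tau|\le\eta_0$ on $\mathcal E=\{\eta\le\eta_1\}$.
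Hoeffding's inequality gives $\Prb(\mathcal E^c)\le2e^{-n/K}$.
Since $0\in\mathcal I_{\widehat\tau}$ and $|y_s^{(\ell)}|\le4$, Lemma~\ref{lem:link}(iii) gives $|\widehat\rho_s^{\,\rm bc}|\le K^J$ for every sample.
So $\mathcal E^c$ contributes at most $K\gamma_0dK^Je^{-n/K}\lesssim\gamma_0/n$ to the risk.

\parhead{Expansion}
Condition on calibration snapshots for which $\mathcal E$ holds.
Then $y_s^{(\ell)}$ has mean $c_s'=c_s+\Delta^2$, which lies in $\mathcal I_{\widehat\tau}$.
Put $z_s^{(\ell)}=y_s^{(\ell)}-c_s'\in[-8,8]$.
The identity $U_j(y_s)=\sum_i\binom ji(c_s')^{j-i}U_i(z_s)$ gives
\begin{equation}\label{eq:hoeff}
\widehat\rho_s^{\,\rm bc}=P(c_s')+\sum_{i=1}^J\beta_{i,s}U_i(z_s),\qquad \beta_{i,s}=P^{(i)}(c_s')/i!,\qquad|\beta_{i,s}|\le K^{i+1}.
\end{equation}

\parhead{Bias}
Parts (ii) and (iii) of Lemma~\ref{lem:link} give
\[
|(\widehat\gamma_0/\gamma_0)P(c_s')-\rho_s|\lesssim(dn)^{-1}+|\rho_s|\eta+\eta^2 .
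\]
Add the diagonal error, apply the row-sum bound, and average over the calibration snapshots.
By \eqref{eq:lagwise} and \eqref{eq:S1}, the result is at most
\[
K\gamma_0\Bigl(\frac1n+\kappa\sqrt{\frac\ph n}+\frac{\kappa d}{nm}\Bigr)\lesssim\gamma_0\kappa\frac w{\sqrt n},
\]
because $d/m\lesssim\sqrt\ph\lesssim w$.

\parhead{Fluctuation}
For a set $S$ of $n'$ of the $2n'$ remaining snapshots, let $\bar z_{s,S}$ be the mean of $z_s^{(\ell)}$ over $S$.
By symmetry, $U_i(z_s)$ is the average over all $S$ of $\bar z_{s,S}\,U_{i-1}(z_{s,S^c})$.
The vector $(\bar z_{s,S})_s$ equals $(Z_s-\Delta L_s)_s$, computed from the snapshots in $S$, and it is independent of those in $S^c$.
Condition on the latter and apply \eqref{eq:spectral} with $p=1$ and $n'\ge\log d$:
\[
\E\norm{T((\beta_{i,s}U_i(z_s))_s)}\lesssim K^{i+1}\bigl(\kappa+\eta\sqrt{\kappa m}\bigr)\frac w{\sqrt n}\ \E\max_s|U_{i-1}(z_{s,S^c})| .
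\]
Hoeffding's inequality and a union bound give $\norm{\max_s|\bar z_{s,S^c}|}_{L^j}\lesssim\sqrt{(j+\log d)/n'}$ for $j\ge1$.
By \eqref{eq:maclaurin}, the last expectation is thus at most $\{K_1(J+\log d)/n'\}^{(i-1)/2}$, with $K_1$ absolute.
Since $n'$ is a large multiple of $J+\log d$, the sum over $i$ is dominated by a convergent geometric series.
Finally, $\widehat\gamma_0\lesssim\gamma_0$ and $\E\eta\sqrt{\kappa m}\lesssim\kappa$.
The sum in \eqref{eq:hoeff} therefore contributes at most $K\gamma_0\kappa w/\sqrt n$.
\end{proof}

\section{Proof of the lower bounds}

We take $\gamma_0=1$, and all samples are unquantized.

\subsection{A van Trees inequality for general norms}

\begin{lemma}\label{lem:VT}
Let $N$ be any norm on $\R^k$.
Let $(\theta,x)$ have a joint density $f$ that is Lipschitz and compactly supported in $\theta$ for each $x$.
Suppose $\mathcal J=\iint N(\nabla_\theta f)\,d\theta\,dx<\infty$.
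Then every estimator $\widehat\theta(x)$ satisfies
\[
\E N(\theta-\widehat\theta)\ge\frac{\{\E N(\xi)\}^2}{2\mathcal J}.
\]
\end{lemma}

\begin{proof}
We may assume that the left side is finite.
Put $N_t(u)=\E N(u+\sqrt t\,\xi)$, which solves $\partial_tN_t=\frac12\nabla^2N_t$, where $\nabla^2$ is the Laplacian.
The function $N_t$ is $1$-Lipschitz for the norm $N$, so $|\ip{\nabla N_t(u)}y|\le N(y)$ for all $u,y$.
Integration by parts in $\theta$ gives
\[
\frac d{dt}\E N_t(\theta-\widehat\theta)=-\frac12\iint\ip{\nabla N_t(\theta-\widehat\theta(x))}{\nabla_\theta f}\,d\theta\,dx\le\frac{\mathcal J}2 .
\]
By symmetry of $\xi$ and convexity, $N_t\ge\sqrt t\,\E N(\xi)$ everywhere.
Hence $\E N(\theta-\widehat\theta)\ge\sqrt t\,\E N(\xi)-t\mathcal J/2$.
Take $\sqrt t=\E N(\xi)/\mathcal J$.
\end{proof}

\subsection{The width lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
First suppose $R:=c_0\sqrt n\ge2w$.
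Then $n\ge16w^2\ge\log d$.
Parametrize $\Gamma(\theta)$ by $\rho_s=\theta_s/\sqrt{nq_s}$.
The class $\mathcal P(c_0)$ becomes $\{N(\theta)\le R\}$, and $\norm{\Gamma(\theta)-\Gamma(\theta')}=N(\theta-\theta')/\sqrt n$.
Replacing an estimator by a nearest matrix $\Gamma(\widehat\theta)$ at most doubles its loss.
So it suffices to construct a prior for which $\mathcal J\lesssim w$ in Lemma~\ref{lem:VT}.

\parhead{The prior}
Let $\phi$ be the standard Gaussian density on $\R^{d-1}$, and let $\nu$ be the density proportional to $\phi(\theta)(1-N(\theta)/R)_+$.
The normalizing constant is at least $1-w/R\ge1/2$.
Let $\sigma=\sup_{|a|=1}N(a)$.
Some vector $x$ with $|x|=\sigma$ satisfies $|\ip xa|\le N(a)$ for all $a$, so $\sigma\le\sqrt{\pi/2}\,w$.
Almost everywhere $|\nabla N|\le\sigma$, and hence $N(\nabla N)\le\sigma^2$.
Therefore
\[
\int N(\nabla\nu)\,d\theta\le2w+2\sigma^2/R\le4w .
\]

\parhead{The score}
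Fix $\theta$ in the class, and put $y^{(\ell)}=\Gamma_{\Om,\Om}^{-1}X_\Om^{(\ell)}$.
This vector is Gaussian, with covariance of norm at most $2$.
The gradient $S$ of the log-likelihood in $\theta$ has coordinates
\[
S_s=\frac1{\sqrt{nq_s}}\sum_\ell\sum_{(j,k)\in\Om_s}\bigl(y_j^{(\ell)}y_k^{(\ell)}-\E y_j^{(\ell)}y_k^{(\ell)}\bigr).
\]
So $\ip aS$ is $n^{-1/2}$ times a sum of $n$ independent centered Gaussian quadratic forms, with a matrix $A$ such that $\norm A_F^2=|a|^2/2$.
Diagonalization gives $\log\E e^{y^\top Ay-\E y^\top Ay}\le8\norm A_F^2$ whenever $\norm A\le1/8$.
Hence $S/8$ satisfies the hypothesis of Proposition~\ref{prop:compare}, and $\E_\theta N(S)\lesssim w$.

By the product rule, $\mathcal J\le\int N(\nabla\nu)\,d\theta+\sup_\theta\E_\theta N(S)\lesssim w$.
Lemma~\ref{lem:VT} gives $\Rreal(\mathcal P(c_0))\gtrsim w/\sqrt n$.

If instead $c_0\sqrt n<2w$, put $n_0=\lceil4w^2/c_0^2\rceil\le8w^2/c_0^2$.
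The minimax risk does not increase with the sample size.
So it is at least the risk at $n_0$, which is $\gtrsim w/\sqrt{n_0}\gtrsim c_0$.
\end{proof}

\subsection{Dependence on the observed spectral norm}

\begin{proof}[Proof of Theorem~\ref{thm:kappa}]
Let $k=\lfloor\frac18\min\{\sqrt m,m/\kappa\}\rfloor$.
Then $k\ge3$, $\log k\gtrsim\log(m/\kappa)$ and $k(k+1)\le m/32$.
Draw $\theta_0,\ldots,\theta_k$ independently and uniformly from $[0,2\pi)$.
Put $x_a=(e^{\mathrm ij\theta_a})_{0\le j<d}$ and $P_a=\operatorname{Re}(x_ax_a^*)$.
Each $P_a$ is a Toeplitz correlation matrix of rank at most $2$, and $x_a^*P_ax_a\ge d^2/2$.

For $a\ne b$, we have $\E|\ip{x_{a,\Om}}{x_{b,\Om}}|^2=m$ and $\E x_a^*P_bx_a=d$.
By Markov's inequality, we can fix frequencies for which
\[
\sum_{a\ne b}|\ip{x_{a,\Om}}{x_{b,\Om}}|^2\le m^2,\qquad\sum_{a\ne b}x_a^*P_bx_a\le d^2/4 .
\]
The first inequality bounds the norm of the Gram matrix of the $x_{a,\Om}$ by $2m$, so $\norm{\sum_a(P_a)_{\Om,\Om}}\le2m$.
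The second gives $\norm{P_a-P_b}\ge d/4$ for $a\ne b$.

Put $\beta=\kappa/(6m)$ and $\delta=\frac14\min\{1,\sqrt{\log k/n}\}$.
Define
\[
\Gamma_0=\{1-(k+1)\beta\}I+\beta\sum_{a=0}^kP_a,\qquad\Gamma_a=\Gamma_0+\delta\beta(P_a-P_0)\quad(1\le a\le k).
\]
Each $\Gamma_a$ is a convex combination of $I,P_0,\ldots,P_k$.
Its off-diagonal entries are at most $(k+1)\beta\le1/24$ in absolute value, and $\kobs\le1+\frac52\beta m\le\kappa$.
So $\Gamma_a\in\mathcal K(\kappa)$.

Restrict all matrices to $\Om$.
Then $\Gamma_0^{-1/2}\beta P_a\Gamma_0^{-1/2}$ lies between $0$ and $I$ and has rank at most $2$.
Hence $E_a=\Gamma_0^{-1/2}(\Gamma_a-\Gamma_0)\Gamma_0^{-1/2}$ satisfies $\norm{E_a}\le\delta$ and $\norm{E_a}_F^2\le4\delta^2$.
The Kullback--Leibler divergence of the $n$ samples under $\Gamma_a$ from those under $\Gamma_0$ is
\[
\frac n2\{\operatorname{tr}E_a-\log\det(I+E_a)\}\le2n\delta^2\le\frac18\log k .
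\]
By Fano's inequality, any test among $\Gamma_1,\ldots,\Gamma_k$ has average error probability at least $1-\frac18-\log2/\log3>0$.
The full matrices are $\delta\beta d/4$ apart in operator norm, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kappa}]
There are at most $K\log d$ blocks, so Proposition~\ref{prop:width} gives $w^2\lesssim\ph_*\log d\lesssim(d/m)^2\log d$.
The upper bound is then Theorem~\ref{thm:upper}(b).
Every ruler has $m^2\ge d$, so $\log(m/\kappa)\ge\frac\alpha2\log d$.
If $m^\alpha\ge576$, the lower bound is Theorem~\ref{thm:kappa}.
Otherwise $m$, $d$ and $\kappa$ are bounded in terms of $\alpha$, and Theorem~\ref{thm:lower} applies to $\mathcal P(1/2)\subset\mathcal K(\kappa)$.
\end{proof}

\end{document}
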